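\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}

\title{Inequalities characterizing distinguished periodic gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoloni Meli, Koshikawa and Leake characterized the distinguished $\Z$-gradings of a simple Lie algebra by a system of strict inequalities. We determine exactly which $\Z/m$-gradings, inner or outer, satisfy these inequalities. We also replace strict positivity by a lower bound with an optimal constant, which strengthens their theorem for $\Z$-gradings as well. The proof does not use a computer.
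\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g=\bigoplus_{i\in\Z/m}\g_i$ be a graded simple Lie algebra over an algebraically closed field $k$ of characteristic $0$. The grading may come from an outer automorphism. A $\Z$-grading is regarded as a $\Z/m$-grading with $m$ large. Put $\h=\g_0$ and $V=\g_1$, and let $H$ be the connected subgroup of the adjoint group with Lie algebra $\h$. Fix a maximal torus $T\subset H$ and put $\mf a=X_*(T)_\Q$. For a $T$-module $M$ and $\lambda\in\mf a$ we write
\[
|M|(\lambda)=\sum_\mu|\mu(\lambda)|,
\]
where $\mu$ runs over the weights of $M$ with multiplicity.

\begin{definition}
Set $\zeta=|V|-|\h|$. The grading is \emph{non-degenerate} if $\zeta(\lambda)>0$ for every non-zero $\lambda\in\mf a$.
\end{definition}

The \emph{rank} of the grading is $r=\dim V/\!\!/H$. By Vinberg \cite{Vin}, a generic $H$-orbit in $V$ has codimension $r$. Hence $\dim V-\dim\h\le r$, with equality exactly when the generic stabilizer is finite.

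\begin{definition}\label{def:dist}
The grading is \emph{distinguished} if $\dim V-\dim\h=r$ and, in the case $r=0$, some element of $\h$ acts on $V$ as the identity.
\end{definition}

For a $\Z$-grading this is the condition $\dim\g_1=\dim\g_0$ of Bala--Carter \cite{BC}. In positive rank the distinguished gradings are the locally free gradings of \cite{Pan,Bul}. They include all the stable gradings of \cite{RLYG}. Our main result is the following.

\begin{theorem}\label{thm:main}
For any $\Z/m$-grading of $\g$, the following are equivalent.
\begin{enumerate}
\item[(1)] The grading is distinguished.
\item[(2)] The grading is non-degenerate.
\item[(3)] The action of $\h$ on $V$ is faithful, and $\zeta(\lambda)\ge\frac12|\alpha(\lambda)|$ for all $\lambda\in\mf a$ and all roots $\alpha$ of $H$.
\end{enumerate}
The constant $\frac12$ cannot be increased, even for $\Z$-gradings.
\end{theorem}

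The equivalence of (1) and (2) for $\Z$-gradings is the main theorem of Bertoloni Meli, Koshikawa and Leake \cite{BMKL}. They start from a rational weight function $\rho$ on the roots and write $V_i$ for the set of roots of weight $i$. The Cartan subalgebra and the root spaces of weight in $2\Z$ span a reductive algebra, which is $\Z$-graded by $\rho/2$. Both of their conditions fail if this algebra has a center, and otherwise both can be tested on its simple factors. The coordinates of their vector $\zeta(w)$ are the values of our $\zeta$ on the edges of a Weyl chamber, on which $\zeta$ is linear. In their notation, (3) says that
\[
2\zeta(w)-|w(\alpha)|\quad\text{has non-negative coordinates for all }w\in W,\ \alpha\in V_0.
\]

One might expect non-degeneracy to be equivalent to finiteness of the generic stabilizer. Theorem \ref{thm:main} confirms this in positive rank, but in rank $0$ the extra clause in Definition \ref{def:dist} is needed.

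\begin{example}
Consider the $\Z/4$-grading of $G_2$ with Kac coordinates $(1,0,1)$. Here $\h=\mf{sl}_2\oplus k$ and $V=k^2\oplus k^2$, with central weights $3$ and $-1$. A pair of independent vectors has finite stabilizer, so $r=0=\dim V-\dim\h$. On the coroot of $\mf{sl}_2$, however, $\zeta=4-4=0$.
\end{example}

The theorem has a geometric form. The Minkowski difference that describes the cuspidal polytope in \cite{BMKL} makes sense for any grading:
\[
\mathcal P=\Big(\bigoplus_v[0,v]\Big)\ominus\Big(\bigoplus_\alpha[0,\alpha]\Big)\subset X^*(T)_\R .
\]
Here $v$ runs over the weights of $V$ with multiplicity, and $\alpha$ over the roots of $H$.

\begin{corollary}\label{cor:poly}
The polytope $\mathcal P$ has non-empty interior if and only if the grading is distinguished. In that case it contains $\frac12\sum_vv+\frac14\alpha$ for every root $\alpha$ of $H$.
\end{corollary}

The implication (3)$\Rightarrow$(2) is immediate, because $\zeta=|V|$ on central cocharacters. We prove (2)$\Rightarrow$(1) uniformly in Section \ref{sec:red}. The proof of (1)$\Rightarrow$(3) goes by types. In classical types, apart from triality, we obtain (3) with constant $1$. In exceptional types a dimension count leaves a short list of modules, and a convexity argument removes enough variables to treat each by hand. We do not use the theorem of \cite{BMKL}.

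The inequalities arise in several places. For $\Z$-gradings, the interior of $\mathcal P$ classifies cuspidal vector bundles on Vogan varieties \cite{BMK}. In gauge theory, non-degeneracy says that $(H,V\oplus V^*)$ is ``good or ugly'' in the sense of Gaiotto--Witten \cite{GW}, which is the condition for the monopole formula to converge \cite[\S4]{Nak}. Finally, $\frac12|M|$ is the function $\rho_M$ of Benoist--Kobayashi. They compare $\rho_\h$ with $\rho_{\g/\h}$ in \cite{BK}, and Maeda \cite{Mae} treats the strict inequality. For $m=2$ we have $V=\g/\h$, so that case of (1)$\Leftrightarrow$(2) belongs to their setting and we do not claim it as new. For larger $m$ the module $V$ is only one summand of $\g/\h$.

\begin{remark}
The exceptional types are checked by computer in \cite{BMKL}. That paper also announces a less computational proof of its theorem, generated by OpenAI's Astra. We have not seen that proof.
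\end{remark}

\section{Polytopes}

We first deduce the corollary from the theorem.

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Put $\mu_0=\frac12\sum_vv$. The support functions of $\bigoplus[0,v]$ and $\bigoplus[0,\alpha]$ are $\mu_0+\frac12|V|$ and $\frac12|\h|$. Therefore
\[
\mathcal P-\mu_0=\{\mu:\mu(\lambda)\le\tfrac12\zeta(\lambda)\text{ for all }\lambda\in\mf a\}.
\]
This set is convex and symmetric, so it has an interior point if and only if $0$ is one. Since $\zeta$ is linear on the cones of a finite rational fan, that happens exactly when (2) holds. The last assertion follows from (3).
\end{proof}

Call a cocharacter \emph{symmetric} if it is dominant and fixed by $-w_0$, where $w_0$ is the longest element of the Weyl group. Symmetric cocharacters lie in the derived algebra.

\begin{lemma}\label{lem:sym}
Let $M$ be a representation of a connected reductive group $K$, and let $f=|M|-|\mathrm{Lie}\,K|$. If $\lambda$ is a dominant rational cocharacter, then $\lambda'=\frac12(\lambda-w_0\lambda)$ is symmetric and $f(\lambda')\le f(\lambda)$. The highest root of each simple factor takes the same value on $\lambda$ and $\lambda'$.
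\end{lemma}

\begin{proof}
The function $|M|$ is convex and $|\mathrm{Lie}\,K|$ is linear on the dominant chamber, so $f$ is convex there. The map $-w_0$ preserves this chamber, the function $f$, and each highest root.
\end{proof}

It therefore suffices to prove the inequality in (3) for symmetric $\lambda$.

\section{Reduction to marked diagrams}\label{sec:red}

\subsection{Cartan subspaces}

We use the following results of Vinberg \cite{Vin} on a graded reductive algebraic Lie algebra $\mf l$. The Jordan components of an element of $\mf l_1$ lie in $\mf l_1$. The connected group with Lie algebra $\mf l_0$ has finitely many nilpotent orbits in $\mf l_1$. Every \emph{Cartan subspace}, meaning a maximal subspace of $\mf l_1$ consisting of commuting semisimple elements, has dimension equal to the rank $r(\mf l)$.

Let $\mf c$ be a Cartan subspace with centralizer $\mf k$, and let $K$ be the connected group with Lie algebra $\mf k_0$. By maximality, $\mf k_1=\mf c\oplus\mf n$, where $\mf n=[\mf k,\mf k]_1$ consists of nilpotent elements. So $K$ has an open orbit $Ke$ in $\mf n$. Let $\mf s$ be the centralizer of $e$ in $\mf k_0$. For generic $c\in\mf c$ the map
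\begin{equation}\label{eq:slice}
\mathrm{ad}\,c:\mf l_0/\mf k_0\longrightarrow\mf l_1/\mf k_1
\end{equation}
is a $K$-equivariant isomorphism. Hence
\begin{equation}\label{eq:dim}
\dim\mf l_1-\dim\mf l_0=r(\mf l)-\dim\mf s.
\end{equation}
Note that $\mf s$ contains the kernel of the action of $\mf l_0$ on $\mf l_1$.

\begin{proposition}
A non-degenerate grading is distinguished.
\end{proposition}

\begin{proof}
Take $\mf l=\g$. Let $K\times\mathbb G_m$ act on $\mf n$, the second factor by scalars, and put $f=|\mf n|-|\mf k_0|$. By \eqref{eq:slice}, $f=\zeta$ on cocharacters of $K$. If a cocharacter $\mu$ of $K\times\mathbb G_m$ fixes $e$, then the surjection $\mathrm{ad}\,e:\mf k_0\to\mf n$ is $\mu$-equivariant, so $f(\mu)\le0$.

By the graded Jacobson--Morozov theorem, $e$ lies in an $\mf{sl}_2$-triple $(e,h,e')$ with $h\in\mf k_0$ and $e'\in\mf k_{-1}$. If $e=0$ we take $h=e'=0$. We may assume that $h$ is dominant for $K$. The cocharacter $(h,-2)$ fixes $e$, so Lemma \ref{lem:sym} gives $\zeta(h-w_0h)\le0$. Thus $h=w_0h$, and $h$ is central in $\mf k_0$.

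It follows that $\mf s$ is the centralizer in $\mf k_0$ of the whole triple, so $\mf s$ is reductive. If it were non-zero, some non-zero cocharacter $\mu$ of $K$ would fix $e$, and $\zeta(\mu)\le0$. Hence $\mf s=0$, and $\dim V-\dim\h=r$ by \eqref{eq:dim}. If $r=0$, then $V=[\h,e]$ and the central element $h/2$ acts on $V$ as the identity.
\end{proof}

From now on the grading is distinguished. By \eqref{eq:dim}, $\h$ acts faithfully, and we view it inside $\mf{gl}(V)$. Put $\hat{\mf a}=\mf a+\Q\,\id_V$. This space acts on $V$, and on $\h$ by commutators. For $\lambda\in\hat{\mf a}$ define
\[
u(\lambda)=\rk(\lambda|_V)-\rk(\lambda|_\h).
\]

\begin{lemma}\label{lem:u}
We have $u(\lambda)\ge1$ for every non-zero $\lambda\in\hat{\mf a}$.
\end{lemma}

\begin{proof}
Write $V^\lambda$ and $\h^\lambda$ for the kernels of $\lambda$, so that $u(\lambda)=r-(\dim V^\lambda-\dim\h^\lambda)$. If $\lambda\in\mf a$, apply \eqref{eq:dim} to the centralizer $\mf l$ of $\lambda$ in $\g$. Here $r(\mf l)\le r$ and $\lambda\in\mf s$, so $u(\lambda)\ge1$.

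Otherwise $r\ge1$, by Definition \ref{def:dist}, and $\lambda=\lambda_0+t\,\id_V$ with $\lambda_0\in\mf a$ and $t\ne0$. The spaces
\[
\mf l_i=\{y\in\g_i:[\lambda_0,y]=-ity\},\qquad i\in\Z,
\]
form a $\Z$-graded subalgebra. It is reductive, being the fixed algebra of a diagonalizable group. It has rank $0$, so \eqref{eq:dim} gives $\dim V^\lambda\le\dim\h^\lambda$ and $u(\lambda)\ge r$.
\end{proof}

\subsection{Kac coordinates}

By \cite[\S8.6]{Kac}, the grading is given by non-negative integer labels on an affine Dynkin diagram. The nodes labelled $0$ form the diagram of $\h'=[\h,\h]$. Each node $j$ labelled $1$ gives an irreducible module $V_j$ of lowest weight $\alpha_j$, and $V=\bigoplus V_j$.

Suppose that some label is at least $2$. Deleting all such nodes leaves a $\Z$-graded reductive algebra with the same $\h$ and $V$. Then $\dim V=\dim\h$. By \eqref{eq:dim}, this algebra has no center and each simple factor is distinguished. It suffices to prove (3) for these factors.

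We may thus assume that the grading is given by a connected diagram $\Gamma$, finite or affine, with label $1$ on a set $J$ of \emph{marked} nodes and $0$ elsewhere.

\begin{lemma}\label{lem:excess}
The space $\hat{\mf a}$ contains the projection onto each $V_j$, and the \emph{excess}
\[
\varepsilon=\dim V-\dim\h'-\#J
\]
is non-negative.
\end{lemma}

\begin{proof}
If $\Gamma$ is finite, the center of $\h$ acts on the $V_j$ by independent scalars, and $\varepsilon=0$. If $\Gamma$ is affine, these scalars satisfy a single linear relation, whose coefficients are positive. So $\id_V\notin\h$, and adjoining $\id_V$ gives all the scalars. Moreover $r\ge1$ and $\varepsilon=r-1$.
\end{proof}

\section{$A_n$ case}

We treat a class that also covers many exceptional gradings. Say that $(\Gamma,J)$ is of \emph{quiver type} if there is a graph, with a space $k^{d_i}$ at each vertex, such that $\h'=\bigoplus\mf{sl}_{d_i}$ and the $\h'$-modules $V_j$ are the spaces $\mathrm{Hom}(k^{d_i},k^{d_{i'}})$ attached to its oriented edges.

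Distinguished inner gradings of $\mf{sl}_{n+1}$ are of this form. So is $(\Gamma,J)$ whenever $\Gamma$ is a tree, all factors of $\h'$ have type $A$, and each $V_j$ is a tensor product of at most two standard modules or their duals. Indeed, after adding vertices with $d_i=1$ we obtain a forest. On a forest we can exchange standard modules with their duals, one vertex at a time, until every edge is a Hom space.

\begin{proposition}\label{prop:quiver}
In quiver type, $\zeta(\lambda)\ge|\alpha(\lambda)|$ for all $\lambda\in\mf a$ and all roots $\alpha$ of $H$.
\end{proposition}

\begin{proof}
We may assume that $\lambda$ is symmetric. Let $x$ be its largest eigenvalue on $\bigoplus k^{d_i}$, so that $\max|\alpha(\lambda)|=2x$. Let $p_t\in\bigoplus\mf{gl}_{d_i}$ be the projection onto the eigenspaces with eigenvalue greater than $t$. By Lemma \ref{lem:excess}, it acts on $V$ as an element of $\hat{\mf a}$. The distance between two eigenvalues is the measure of the set of $t$ separating them, so
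\[
\zeta(\lambda)=\int_\R u(p_t)\,dt.
\]
By Lemma \ref{lem:u} the integrand is non-negative. For $|t|<x$ it is at least $1$, because $p_t$ is then not a scalar on some $k^{d_i}$.
\end{proof}

\section{$B_n$, $C_n$, $D_n$ and outer $A_n$ cases}

We postpone triality to Section \ref{sec:exc}. The other gradings of these types have the following description \cite[\S7]{Vin}. There is a cycle with vertices $j\in\Z/N$, a reflection $j\mapsto\bar j$ of the cycle, and spaces $E_j$ of dimension $d_j\ge0$ with $E_{\bar j}=E_j^*$. The reflection fixes two \emph{poles}, each of which is a vertex or an edge.
\begin{itemize}
\item The algebra $\h$ has a summand $\mf{gl}(E_j)$ for each pair of exchanged vertices, and $\mf{so}(E_j)$ or $\mf{sp}(E_j)$ for each fixed vertex.
\item Up to a trivial summand, $V$ has a summand $\mathrm{Hom}(E_j,E_{j+1})$ for each pair of exchanged edges, and $S^2E_{j+1}$ or $\Lambda^2E_{j+1}$ for each fixed edge $(j,j+1)$.
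\end{itemize}
For a pole $P$ put $\kappa_P=1$ in the cases $\mf{so}$ and $S^2$, and $\kappa_P=-1$ in the cases $\mf{sp}$ and $\Lambda^2$.

Call a non-zero vector $a\in\Z_{\ge0}^N$ \emph{admissible} if $a_j+a_{\bar j}\le d_j$ for all $j$. Let $\lambda_a\in\mf a$ be any element that has eigenvalues $1$ and $-1$ on $E_j$ with multiplicities $a_j$ and $a_{\bar j}$, the other eigenvalues being $0$. The function $\zeta$ is linear on the chambers of the group of signed permutations of the coordinates of $\mf a$. The edges of these chambers are spanned by elements $\lambda_a$. As $|\alpha|$ is convex, it is enough to test (3) on the $\lambda_a$.

Write $\nabla a_j=a_{j+1}-a_j$. Put $a(P)=a_j+a_{\bar j}$, where $j$ is the vertex $P$ or an endpoint of the edge $P$. We have $|S^2F|=\frac12|F\otimes F|+|F|$ and $|\Lambda^2F|=\frac12|F\otimes F|-|F|$, which gives
\begin{equation}\label{eq:zeta}
\zeta(\lambda_a)=Q(a)+\sum_P\kappa_Pa(P),\qquad Q(a)=-\sum_j\nabla a_j\,(\nabla d_j-\nabla a_j).
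\end{equation}
This is the cyclic version of the formulas in \cite[\S\S3--7]{BMKL}. If $a_j=a_{\bar j}$ for all $j$, the same count with ranks in place of absolute values gives
\[
u(\lambda_a)=Q(a)+\tfrac12\sum_j(\nabla a_j)^2+\tfrac12\sum_P\kappa_Pa(P).
\]

An \emph{arc} is a non-empty set of consecutive vertices, which we identify with its indicator vector. For a proper arc $I=[i,j]$ we have
\begin{equation}\label{eq:arc}
Q(I)=2+(d_{i-1}-d_i)+(d_{j+1}-d_j).
\end{equation}
An arc with $I=\bar I$ is admissible exactly when $d\ge2$ on it, and then
\begin{equation}\label{eq:symarc}
u(\lambda_I)=
\begin{cases}
3+\kappa_P+2(d_{j+1}-d_j)&\text{if $I=[\bar j,j]$ is proper, with middle $P$,}\\
\kappa_P+\kappa_{P'}&\text{if $I$ is the whole cycle.}
\end{cases}
\end{equation}
If $I$ is admissible and $I\cap\bar I=\varnothing$, the roots of $H$ take only the values $0,\pm1$ on $\lambda_I$. The weights of $V$ take integer values, so in this case
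\begin{equation}\label{eq:disj}
\zeta(\lambda_I)\ge u(\lambda_I)\ge1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} in classical type}

\begin{lemma}\label{lem:shape}
The description of $(\h,V)$ can be chosen so that $\kappa_P=1$ for both poles. Then $|\nabla d_j|\le1$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that $\kappa_P=-1$ and $d\ge2$ at $P$. Let $I$ be the largest arc around $P$ on which $d\ge2$. Both cases of \eqref{eq:symarc} give $u(\lambda_I)\le0$, contrary to Lemma \ref{lem:u}. So a symplectic vertex has $d=0$, and we may declare it orthogonal. Likewise a $\Lambda^2$ edge carries the zero module, and we may subdivide it by an orthogonal vertex with $d=0$.

Now suppose that the second claim fails. Using the reflection, we may assume $d_j\ge d_{j+1}+2$. The edge $(j,j+1)$ is not fixed, so $[\bar j,j]$ is a proper arc. If $d\ge2$ on this arc, \eqref{eq:symarc} again gives $u\le0$. Otherwise let $I=[i,j]$ be the longest arc ending at $j$ on which $d\ge2$. Then $I\cup\bar I\ne[\bar j,j]$, so $I$ is disjoint from $\bar I$ and touches neither pole. By \eqref{eq:zeta} and \eqref{eq:arc}, $\zeta(\lambda_I)\le2-1-2<0$, contrary to \eqref{eq:disj}.
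\end{proof}

\begin{proposition}\label{prop:classical}
For the gradings of this section, $\zeta(\lambda)\ge|\alpha(\lambda)|$ for all $\lambda\in\mf a$ and all roots $\alpha$ of $H$.
\end{proposition}

\begin{proof}
Two integers whose sum is $0$ or $\pm1$ have non-positive product; this observation is used in the same way in \cite{BMKL}. Thus $Q\ge0$ by Lemma \ref{lem:shape}. Note also that $|\alpha(\lambda_a)|\le2$ for all $a$.

Let $I$ be an admissible arc. If $I\cap\bar I=\varnothing$, the claim for $\lambda_I$ follows from \eqref{eq:disj}. Otherwise $I$ contains a pole, and \eqref{eq:zeta} gives $\zeta(\lambda_I)\ge2$.

A general $a$ is the sum of the components $I$ of its level sets $\{a\ge1\},\{a\ge2\},\dots$, and these are admissible arcs. The only non-linear term of \eqref{eq:zeta} satisfies
\[
\sum_j(\nabla a_j)^2\ge\sum_j|\nabla a_j|=\sum_I\sum_j(\nabla I_j)^2.
\]
Hence $\zeta(\lambda_a)\ge\sum_I\zeta(\lambda_I)$, which is at least $2$ if there is more than one arc.
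\end{proof}

\section{Exceptional groups}\label{sec:exc}

The remaining affine diagrams are the following.
\begin{itemize}
\item $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$ are stars whose arms have $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ nodes, counting the center in each arm.
\item $F_4^{(1)}$, $E_6^{(2)}$, $G_2^{(1)}$ and $D_4^{(3)}$ are chains of $p$ long and $q$ short nodes, with $(p,q)=(3,2)$, $(2,3)$, $(2,1)$ and $(1,2)$.
\end{itemize}
The remaining finite diagrams are obtained by shortening an arm or a chain.

We write $\bb n$ for the standard module of $\mf{sl}_n$ or its dual. The distinction affects neither dimensions nor the eigenvalues of symmetric cocharacters. We write $\Sigma_{2l}$ for a half-spin module of $\mf{so}_{2l}$, and $\Lambda_0^l$ for the last fundamental module of $\mf{sp}_{2l}$.

\subsection{Cores and tails}

A \emph{tail} of length $\ell$ is a simply laced chain of $\ell$ nodes that starts with a marked node and ends at a leaf of $\Gamma$. Its marked nodes determine a composition $\ell=d_1+d_2+\cdots$. The tail contributes the factors $\mf{sl}_{d_i}$ to $\h'$, and the summands
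\[
M\otimes\bb d_1,\quad\bb d_1\otimes\bb d_2,\quad\dots
\]
to $V$. Here $M$ is the fundamental module of the node preceding the tail, or the trivial module if that node is marked. We say that the tail is \emph{on} $M$.

With $d_0=n=\dim M$, the tail contributes $\sum_{i\ge1}d_i(d_{i-1}-d_i)$ to the excess. Running through the compositions of $\ell\le4$, this is at most $t_\ell(n)$, where
\begin{align*}
t_1&=n-1,& t_3&=\max(n-1,\,2n-3,\,3n-9),\\
t_2&=\max(n-1,\,2n-4),& t_4&=\max(n-1,\,2n-3,\,3n-7,\,4n-16).
\end{align*}
In particular, tails on $\bb1$ and $\bb2$ contribute at most $0$ and $1$. The bounds are non-negative and non-decreasing in $\ell$, so estimates made for the affine diagrams also hold for the finite ones.

A \emph{core} is a summand of $V$, together with the simple factors acting on it, such that the rest of $(\h',V)$ consists of tails. Its excess is the contribution of that summand and those factors to $\varepsilon$.

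\begin{proposition}\label{prop:list}
Suppose that $(\Gamma,J)$ is not of quiver type. Then it has a core, and each tail has length $\ell\le4$ and is on a module $\bb n$ with $n+\ell\le6$. Either the core appears in the upper part of Table \ref{tab:cert}, or it is one of the following and has at least the tails indicated:
\begin{enumerate}
\item[(a)] $\bb2\otimes\bb2\otimes\bb2$, with tails on two factors;
\item[(b)] $\bb2\otimes\bb2\otimes\bb3$, with tails on $\bb3$ and on a $\bb2$, or with the tail $(2,1)$ on $\bb3$;
\item[(c)] $\bb2\otimes\bb3\otimes\bb3$, with a tail on a $\bb3$;
\item[(d)] $\bb2\otimes\bb3\otimes\bb4$, with a tail on $\bb4$;
\item[(e)] $\Lambda^2\bb5\otimes\bb3$, with a tail on $\bb5$;
\item[(f)] $S^2\bb2$, with a tail on $\bb2$;
\item[(g)] $\bb2\otimes S^2\bb2$, with a tail on a $\bb2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the inequality $\varepsilon\ge0$ of Lemma \ref{lem:excess}.

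\emph{Stars with marked center.} The core is $\bb a\otimes\bb b\otimes\bb c$, with excess $abc-a^2-b^2-c^2+2$. If $\bb a$ lies on an arm with $p$ nodes, then $a\le p$ and its tail has length $p-a$. If one of $a,b,c$ is $1$, we are in quiver type. The following cores have $\varepsilon<0$:
\[
\begin{array}{c|cccccc}
a,b,c&2,2,4&2,2,5&2,2,6&2,3,5&2,3,6&2,4,4\\\hline
\text{excess of core}&-6&-11&-18&-6&-11&-2\\
\text{bound for tails}&5&5&1&4&0&0
\end{array}
\]
The cores $(2,2,2)$, $(2,2,3)$, $(2,3,3)$, $(2,3,4)$ have excess $-2,-3,-2,-3$, which forces the tails in (a)--(d). For (b), note that a tail on $\bb3$ contributes at most $2$ unless it is $(2,1)$. For (d), the only possible tail in $E_7^{(1)}$ contributes $2$. The last core is $\bb3\otimes\bb3\otimes\bb3$.

\emph{Stars whose center lies in a factor of type $A$.} If the center is an end node of that factor, we are in quiver type. Otherwise the factor is $\mf{sl}_n$ with $n=i+j$ and $2\le i\le j$. It occupies $i$ and $j$ nodes of two arms, which have $p$ and $q$ nodes. Let the third arm have $s$ nodes. The core is $\Lambda^i\bb n\otimes\bb c$ with $c\le s-1$, and its excess is $c\binom ni-n^2-c^2+1$. There are tails of lengths $p-i$ and $q-j$ on $\bb n$, and of length $s-1-c$ on $\bb c$. Maximizing over the choice of arms gives $\varepsilon<0$ in the following cases:
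\[
\begin{array}{l|l|l|l}
\text{core}&\text{range}&\text{bound for core}&\text{bound for tails}\\\hline
\Lambda^i\bb n,\ i\le3&n=4,\dots,8&-10,-15,-16,-14,-8&8,12,15,12,7\\
\Lambda^2\bb n\otimes\bb2&n=4,\dots,8&-7,-8,-9,-10,-11&6,7,8,6,0\\
\Lambda^2\bb4\otimes\bb c&c=3,4,5&-6,-7,-10&5,6,3
\end{array}
\]
The core $\Lambda^2\bb5\otimes\bb3$ has excess $-3$, and its tail on $\bb3$ contributes at most $2$. This gives (e). The cores $\Lambda^2\bb6\otimes\bb3$ and $\Lambda^3\bb6\otimes\bb2$ have no tails and violate Lemma \ref{lem:u}. For the first, $\mathrm{diag}(1,1,1,-1,-1,-1)\in\mf{sl}_6$ has $u=18-18$. For the second, $\mathrm{diag}(1,1,0,0,-1,-1)$ has $u=24-24$. What remains is $\Lambda^4\bb8$, $\Lambda^3\bb9$, $\Lambda^2\bb5\otimes\bb4$ and $\Lambda^2\bb5\otimes\bb5$.

\emph{Stars whose center lies in a factor of type $D$ or $E$, and chains whose multiple bond has both ends unmarked.} Everything outside the factor containing the center or the bond consists of tails. Their total contribution must be at least the dimension of that factor. The bounds for all of its possible positions are as follows:
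\[
\begin{array}{c|c|l}
\text{factor}&\dim&\text{bounds for tails}\\\hline
D_4&28&3t_1(8)=21,\ \ 2t_2(8)=24,\ \ t_1(8)+t_4(8)=24\\
D_5&45&2t_1(16)=30,\ \ t_2(16)+t_1(10)=37,\\
&&t_1(16)+t_3(10)=36,\ \ t_4(16)=\underline{48}\\
D_6&66&t_2(32)=60,\ \ t_1(32)+t_2(12)=51\\
D_7&91&t_1(64)+t_1(14)=76\\
D_8&120&t_1(128)=\underline{127}\\
E_6&78&t_1(78)=77,\ \ 2t_1(27)=52,\ \ t_3(27)=72\\
E_7&133&t_1(133)=132,\ \ t_2(56)=108\\
E_8&248&t_1(248)=247\\
B_2&10&t_2(5)+t_1(4)=9,\ \ t_1(5)+t_2(4)=8\\
B_3&21&t_1(7)+t_1(8)=13,\ \ t_2(8)=12\\
B_4&36&t_1(16)=15\\
C_3&21&t_1(14)+t_1(6)=18,\ \ t_2(14)=\underline{24}\\
C_4&36&t_1(42)=\underline{41}\\
F_4&52&t_1(52)=51,\ \ t_1(26)=25\\
G_2&14&t_1(14)=13,\ \ t_1(7)=6
\end{array}
\]
Only the underlined entries are large enough. In each of them the tail must have full length and a single part. The resulting cores are $\Sigma_{10}\otimes\bb4$, $\Sigma_{16}$, $\Lambda^3_0\otimes\bb2$ and $\Lambda^4_0$.

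\emph{The other chains.} If the short end of the multiple bond is marked, we are in quiver type. Otherwise the long end is marked. The core is then $\bb a\otimes S^\nu\bb b$, where $\nu$ is the multiplicity of the bond, $a\le p$ and $2\le b\le q+1$. The tails on $\bb a$ and $\bb b$ have lengths $p-a$ and $q+1-b$. For $\nu=3$ all three cores are in Table \ref{tab:cert}. For $\nu=2$ the pairs $(a,b)=(3,2),(1,3),(1,4)$ have excess $-3,-3,-6$, while their tails contribute at most $1,2,0$. The pairs $(1,2)$ and $(2,2)$ have excess $-1$ and give (f) and (g). The pairs $(2,3)$, $(3,3)$ and $(2,4)$ are in Table \ref{tab:cert}.

The bounds on $\ell$ and $n+\ell$ can be read off from the tail lengths in each surviving case.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in exceptional type}

By Proposition \ref{prop:quiver} we may assume that Proposition \ref{prop:list} applies. Fix a symmetric $\lambda$. On a factor $\mf{sl}_n$ its eigenvalues are $\pm x_i$ with $x_1\ge\dots\ge x_{\lfloor n/2\rfloor}\ge0$, together with $0$ if $n$ is odd. Thus
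\[
|\bb n|=2\sum x_i,\qquad|\mf{sl}_n|=4\sum(n+1-2i)x_i.
\]
On orthogonal and symplectic factors we use the usual dominant coordinates, with $x_5=0$ for $\mf{so}_{10}$. In every case the highest root takes a value at most $2x_1$. So it suffices to show that $\zeta(\lambda)$ is at least the first coordinate of $\lambda$ on each factor.

Let $U$ be the module of the core and $\h_U$ the sum of its simple factors. Define $\zeta_0$ by adding to $|U|-|\h_U|$ one term $|\bb n|$ for each tail on $\bb n$ required in (a)--(g). In the second alternative of (b), we add $2|\bb3|$.

\begin{lemma}
If $\zeta_0(\lambda)$ is at least the first coordinate on each factor of $\h_U$, then $\zeta(\lambda)$ is at least the first coordinate on each factor of $\h'$.
\end{lemma}

\begin{proof}
Consider a tail on $\bb n$, and extend its composition by zeros. If $i\ge1$ and $d_i\ge2$, apply Lemma \ref{lem:u} to a rank one projection in $\mf{gl}_{d_i}$. This gives $d_{i-1}+d_{i+1}\ge2d_i-1$. Since $n+\ell\le6$, we get $d_i\le2$. Since $\ell\le4$, we get $d_i\le1$ for $i\ge2$.

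If $d_1=1$, the tail contributes $|\bb n|$ to $\zeta$. If $d_1=2$, then $n+d_2\ge3$. Let $t$ be the coordinate of $\lambda$ on this $\mf{sl}_2$, and let $\xi$ run over the eigenvalues of $\lambda$ on $\bb n$. The tail contributes
\[
2\sum_\xi\max(|\xi|,t)+2d_2t-4t=|\bb n|+\sum_\xi\big||\xi|-t\big|+(n+2d_2-4)t.
\]
The last coefficient is negative only for $(n,d_2)=(3,0)$, and then the term $\xi=0$ cancels it. So the contribution is at least $|\bb n|+2|t-x_1|$. For the tail $(2,1)$ on $\bb3$ it equals $2|\bb3|+4\max(t-x_1,0)$. Hence $\zeta\ge\zeta_0$, and for each tail with $d_1=2$ we have $\zeta\ge\zeta_0+2\max(t-x_1,0)\ge t$.
\end{proof}

It remains to bound $\zeta_0$. For any module $M$ and any $\eta\in\mf a$,
\begin{equation}\label{eq:cert}
|M|(\lambda)\ge\sum_\mu\mathrm{sgn}(\mu(\eta))\,\mu(\lambda),\qquad\text{where }\mathrm{sgn}\,0=0.
\end{equation}
Table \ref{tab:cert} gives a choice of $\eta$, the coefficients of the resulting linear form, and the coefficients of $|\h_U|$. Semicolons separate the simple factors. The less familiar weights are as follows.
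\begin{itemize}
\item $\Sigma_{10}$ has the weights $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$.
\item $\Sigma_{16}$ has the weights $\frac12(\pm x_1\pm\dots\pm x_8)$ with a fixed product of signs.
\item $\Lambda^3_0$ has the weights $\pm x_1\pm x_2\pm x_3$ and $\pm x_i$.
\item $\Lambda^4_0$ has the non-zero weights $\pm x_1\pm x_2\pm x_3\pm x_4$ and $\pm x_i\pm x_j$ for $i<j$.
\end{itemize}

\begin{table}[ht]
\centering\small
$\begin{array}{l|l|l|l}
M&\eta&\text{right side of \eqref{eq:cert}}&|\h_U|\\\hline
\bb3\otimes\bb3\otimes\bb3&1;1;1&10;10;10&8;8;8\\
\Lambda^2\bb5\otimes\bb4&4,2;4,1&18,8;14,4&16,8;12,4\\
\Lambda^2\bb5\otimes\bb5&2,1;3,1&18,8;18,8&16,8;16,8\\
\Lambda^3\bb9&4,3,2,1&36,26,16,10&32,24,16,8\\
\Lambda^4\bb8&4,3,2,1&34,22,14,2&28,20,12,4\\
\Sigma_{10}\otimes\bb4&8,6,4,2;4,1&18,12,8,4;16,4&16,12,8,4;12,4\\
\Sigma_{16}&7,6,\dots,1,0&32,26,22,16,14,8,4,\pm2&28,24,\dots,4,0\\
\Lambda^3_0\otimes\bb2&6,4,2;3&16,8,4;8&12,8,4;4\\
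\Lambda^4_0&4,3,2,1&22,14,10,2&16,12,8,4\\
\bb2\otimes S^2\bb3&1;1&6;10&4;8\\
\bb3\otimes S^2\bb3&2;1&10;10&8;8\\
\bb2\otimes S^2\bb4&1;2,1&6;14,10&4;12,4\\
S^3\bb2&1&8&4\\
\bb2\otimes S^3\bb2&3;1&6;6&4;4\\
S^3\bb3&1&14&8\\\hline
(\Lambda^2\bb5\otimes\bb3)\oplus\bb5&2,1;1&18,8;8&16,8;8\\
&4,2;3&16,8;12&16,8;8
\end{array}$
\caption{Linear lower bounds on symmetric cocharacters.}\label{tab:cert}
\end{table}

\begin{example}
The weights of $\Lambda^2\bb5$ are $\pm v$ with $v=x_1+x_2,\ x_1,\ x_2,\ x_1-x_2,\ 0$. In $\Lambda^2\bb5\otimes\bb4$, the four weights $\pm v\pm y_i$ contribute $4v$, $2v+2y_i$ or $4y_i$ to \eqref{eq:cert}, according as $v(\eta)$ is greater than, equal to or less than $y_i(\eta)$. For $\eta=(4,2;4,1)$ the totals are $6x_1+4x_2+14y_1$ for $i=1$ and $12x_1+4x_2+4y_2$ for $i=2$. Their sum is the entry in the second row, so $\zeta_0\ge2x_1+2y_1$.
\end{example}

In each row of the upper part, the difference of the last two columns is at least twice the first coordinate of each factor. For $\Lambda^4\bb8$ and $\Lambda^4_0$ this uses $x_3\ge x_4$, and for $\Sigma_{16}$ it uses $x_5\ge|x_8|$. The two lower rows together settle (e).

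In the other cases we write $x,y,z$ for the coordinates on the successive factors, and use $|s+t|+|s-t|=2\max(|s|,|t|)$.

(a) Let the tails be on the last two factors. Taking $\eta=(1;1;1)$ and $(2;1;1)$ gives $|U|\ge4(x+y+z)$ and $|U|\ge6x+2y+2z$. Hence $\zeta_0\ge2y+2z$ and $\zeta_0\ge2x$.

(b) We have $|U|\ge2(x+y)+2|x-y|+4\max(x+y,z)+4z$. After exchanging $x$ and $y$ if necessary, this gives
\[
\zeta_0\ge2|x-y|+2|x+y-z|+2w,\qquad w=y\text{ or }w=z.
\]
If $w=y$, use $x\le|x-y|+y$ and $z\le|x+y-z|+|x-y|+2y$. If $w=z$, use $x+y\le|x+y-z|+z$. In both cases $\zeta_0\ge\max(x,y,z)$.

(c) We have $|U|\ge8(y+z)+4\max(|y-z|,x)+2x$. With the tail on the last factor, $\zeta_0\ge2\max(|y-z|,x)+2z\ge2\max(x,y,z)$.

(d) We have $|U|=4\sum_{i=1,2}\sum_v\max(v,z_i)$, where $v$ runs over $x+y$, $x$, $|x-y|$. Put $R=\max(x+y,z_1)$. The terms with $i=1$ contribute at least $4R+8z_1$. Those with $i=2$ contribute at least
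\[
4(x+y)+(3x+z_2)+(3(y-x)+z_2)=4x+7y+2z_2.
\]
Add $2z_1+2z_2$ and subtract $|\h_U|=4x+8y+12z_1+4z_2$. This gives $\zeta_0\ge4R-2z_1-y\ge R$.

(f) Here $U$ is the adjoint module, so $\zeta_0=2x$.

(g) We have $|U|=4\max(x,2y)+2x$, so $\zeta_0=2|x-2y|+2w$ with $w=x$ or $w=y$. In both cases $\zeta_0\ge\max(x,y)$.

Together with Propositions \ref{prop:quiver} and \ref{prop:classical}, this proves (1)$\Rightarrow$(3).

Finally, we show that the constant is optimal. Number the nodes of $F_4$ from the long end, and mark the second and the fourth. This is the $\Z$-grading of the orbit $F_4(a_2)$. We have $V=(\bb2\otimes S^2\bb2)\oplus\bb2$ and $\dim V=\dim\h=8$, so the grading is distinguished. On symmetric cocharacters, $\zeta=2|x-2y|+2y$. At $(x,y)=(2,1)$ we get $\zeta=2$, while the root of the first $\mf{sl}_2$ takes the value $4$. The proof of Theorem \ref{thm:main} is complete. \qed

\begin{thebibliography}{BMKL}
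\bibitem[BC]{BC} P. Bala and R. W. Carter, \emph{Classes of unipotent elements in simple algebraic groups I}, Math. Proc. Cambridge Philos. Soc. 79 (1976).
\bibitem[BK]{BK} Y. Benoist and T. Kobayashi, \emph{Tempered homogeneous spaces III}, arXiv:2009.10389.
\bibitem[BMK]{BMK} A. Bertoloni Meli and T. Koshikawa, \emph{Cuspidal sheaves on the stack of $L$-parameters}, arXiv:2611.00220.
\bibitem[BMKL]{BMKL} A. Bertoloni Meli, T. Koshikawa and J. Leake, \emph{Inequalities characterizing distinguished unipotent orbits}, arXiv:2409.06006.
\bibitem[Bul]{Bul} M. Bulois, \emph{On the normality of the null-fiber of the moment map for $\theta$- and tori representations}, arXiv:1706.05456.
\bibitem[GW]{GW} D. Gaiotto and E. Witten, \emph{$S$-duality of boundary conditions in $\mathcal N=4$ super Yang--Mills theory}, Adv. Theor. Math. Phys. 13 (2009).
\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
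\bibitem[Mae]{Mae} K. Maeda, \emph{Classification of reductive homogeneous spaces satisfying strict inequality for Benoist--Kobayashi's $\rho$ functions}, arXiv:2601.03049.
\bibitem[Nak]{Nak} H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, I}, arXiv:1503.03676.
\bibitem[Pan]{Pan} D. I. Panyushev, \emph{On invariant theory of $\theta$-groups}, arXiv:math/0307248.
\bibitem[RLYG]{RLYG} M. Reeder, P. Levy, J.-K. Yu and B. H. Gross, \emph{Gradings of positive rank on simple Lie algebras}, Transform. Groups 17 (2012), 1123--1190.
\bibitem[Vin]{Vin} E. B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. 10 (1976), 463--495.
\end{thebibliography}

\end{document}
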